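# Linear models for anisotropic interfaces: Γ-limits and curvature flow without a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavelet, shearlet and Fourier phase-field models encode an anisotropic surface tension in a linear operator. Threshold dynamics encodes it in a convolution kernel. In both cases the maximum principle is generally lost. We identify the Γ-limit of Ginzburg–Landau energies defined by asymptotically homogeneous multipliers, including the unconstrained shearlet energy of Petersen and Süli. We prove that their gradient flows, and the non-monotone threshold scheme of Bonnetier, Bretin and Chambolle, converge to smooth anisotropic mean curvature flow. Finally, for every norm in every dimension, we construct a threshold scheme that converges to the level-set flow for all time. This includes the non-zonoidal anisotropies, for which no nonnegative kernel exists.

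## 1. Introduction

Let $d\ge2$, and let $\sigma$ be continuous, even, 1-homogeneous and positive on $\mathbb R^d\setminus\{0\}$. Put $P_\sigma(\Omega)=\int_{\partial^*\Omega}\sigma(\nu)$, where $\nu$ is the outer normal. We call $\sigma$ an *elliptic norm* if it is smooth off the origin and $D^2(\sigma^2)>0$. Then $H_\sigma=D^2\sigma(\nu):\nabla\nu$ is the anisotropic mean curvature. We write $V$ for the outward normal velocity.

The classical phase-field approximation of $P_\sigma$ leads to a quasilinear equation. The works below ask whether a linear operator can do the same job.

### Previous results

*Energies.* Following the wavelet model of Dobrosotskaya and Bertozzi [DB], Petersen and Süli [PS] introduced a shearlet energy. Their Γ-convergence theorem sets the energy to $+\infty$ outside a class $\mathcal B_{\mathcal N}$ defined by the required lower bound. They raise the problem of removing this restriction.

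*Phase-field dynamics.* Bonnetier, Bretin and Chambolle [BBC] proposed the linear operator $\sigma(D)^2$. For the resulting phase-field scheme they gave numerical evidence of convergence.

*Threshold dynamics.* Consider the Merriman–Bence–Osher iteration with time step $h$,
$$E_{n+1}=\{K^h*\chi_{E_n}>1/2\}.\tag{1}$$
For nonnegative kernels it converges to the level-set flow [Ev, BG, IPS]. Elsey and Esedoğlu [EE] proved that a nonnegative kernel exists only when the Wulff shape is a zonoid. For $d=3$ this excludes the octahedron and all nearby shapes. Chambolle and Novaga [CN] treat general anisotropies, but use nonlinear diffusion in place of convolution.

For sign-changing kernels, constructions, one-step consistency and some Γ-convergence results are known [BBC, EJZ, EJ, FL]. Convergence for $\widehat{K^h}=e^{-h\sigma^2}$ was left open in [BBC]. To my knowledge, convergence of (1) has not been proved for any non-zonoidal anisotropy, even for smooth flows.

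### New results

We use $\hat f(\xi)=\int fe^{-ix\cdot\xi}dx$, $f_\delta=\delta^{-d}f(\cdot/\delta)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Let $W$ be continuous, with $W(0)=W(1)=0$ and $W\ge c\operatorname{dist}(\cdot,\{0,1\})^2$. Put $c_W=\int_0^1\sqrt{2W}$. For an even symbol $m:2\pi\mathbb Z^d\to[0,\infty)$, define on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$
$$\mathcal G_\varepsilon(u)=\frac\varepsilon2\sum_km(k)|\hat u_k|^2+\frac1\varepsilon\int W(u).$$

**Theorem A.** *Suppose $m(k)=\sigma(k)^2+o(|k|^2)$. Then sequences of bounded energy are precompact in $L^1$. The $L^1$ Γ-limit of $\mathcal G_\varepsilon$ is $c_WP_{\sigma^{**}}(\Omega)$ at $u=\chi_\Omega\in BV$, and $+\infty$ elsewhere. Here $\sigma^{**}$ is the convex envelope of $\sigma$.*

For the dynamics, assume also that $W\in C^2$, $W''\ge-C$, and $|W'(s)|\le C(1+|s|^q)$ with $(d-2)q\le d$. This allows the quartic well when $d\le3$.

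**Theorem B.** *Let $\sigma$ be an elliptic norm. Suppose that, for some $\beta\in(0,1]$, the remainder $r=m-\sigma^2$ satisfies*
$$|r(k)-r(l)|\le C|k-l|(1+|k|+|l|)^{1-\beta}.\tag{2}$$
*Let $\Omega(t)\subset\mathbb T^d$, $0\le t\le T$, be a smooth solution of $V=-\sigma(\nu)H_\sigma$. Let $u_\varepsilon$ solve*
$$\partial_tu=-m(D)u-\varepsilon^{-2}W'(u),$$
*and put*
$$\Delta_\varepsilon(t)=\|u_\varepsilon(t)-\chi_{\Omega(t)}\|_{L^1}+|\mathcal G_\varepsilon(u_\varepsilon(t))-c_WP_\sigma(\Omega(t))|.$$
*If $\varepsilon\le1/2$ and $\Delta_\varepsilon(0)\le1$, then*
$$\sup_{[0,T]}\Delta_\varepsilon\le C\big(\Delta_\varepsilon(0)+\varepsilon^\beta|\log\varepsilon|\big)^{1/2}.$$
*If $d=2$, $\Omega(0)\Subset(0,1)^2$ and $\Delta_\varepsilon(0)\to0$, then $\Delta_\varepsilon\to0$ locally uniformly on $[0,\infty)$, through all extinction times.*

Section 2 shows that both theorems apply to the shearlet energy, with no restriction to $\mathcal B_{\mathcal N}$.

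Next let $K$ be smooth and even with $\int K=1$. Assume, for every unit vector $\nu$:

* **(K1)** $|\partial^\gamma K(x)|\le C_\gamma\langle x\rangle^{-d-2-|\gamma|}$ for all $\gamma$.
* **(K2)** $\int_{\nu^\perp}K>0$, and $\int_{\{0<x\cdot\nu<s\}}K>0$ for all $s>0$.
* **(K3)** For $0\ne\eta\in\nu^\perp$, we have $\big|\int_{\nu^\perp}K(y)e^{-i\eta\cdot y}\big|<\int_{\nu^\perp}K$ and $\int_{\nu^\perp}(\eta\cdot y)^2K(y)>0$.

Condition (K3) is linear stability of flat interfaces. It replaces positivity. Set
$$A_K(\nu)=\int_{\nu^\perp}y\otimes y\,K\Big/\Big(2\int_{\nu^\perp}K\Big).$$

**Theorem C.** *Assume (K1)–(K3). Let $\Omega(t)\subset\mathbb R^d$, $0\le t\le T$, be a smooth bounded solution of $V=-A_K(\nu):\nabla\nu$. Run (1) with $K^h=K_{\sqrt h}$ and $E_0=\Omega(0)$. For each $\alpha\in(0,1)$, small $h$ and $nh\le T$, the set $E_n$ is bounded by the normal graph of a function $w_n$ over $\partial\Omega(nh)$, and*
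$$\|w_n\|_{C^{2,\alpha}}\le C,\qquad \|w_n\|_\infty\le Ch^{\alpha/2}.$$
*For every elliptic norm, the kernel $\hat K=e^{-\sigma^2}$ of [BBC] satisfies (K1)–(K3), and its limit flow is $V=-\sigma(\nu)H_\sigma$.*

**Theorem D.** *Let $\sigma$ be any norm on $\mathbb R^d$, possibly crystalline. There are smooth, even, integrable kernels $K^h$ with $\int K^h=1$, depending only on $\sigma$ and $h$, with the following property.*

*Let $u_0$ be continuous and equal to a negative constant outside a compact set. Let $u$ be the level-set solution of $V=-H_\sigma$ on $\mathbb R^d\times[0,\infty)$ with datum $u_0$. If $E_0$ is measurable and $\{u_0>0\}\subset E_0\subset\{u_0\ge0\}$, then $\chi_{E_{\lfloor t/h\rfloor}}(x)$ tends to $1$ locally uniformly in $\{u>0\}$, and to $0$ locally uniformly in $\{u<0\}$.*

The kernels in Theorem D involve several scales depending on $h$, and I make no claim about their numerical efficiency. I do not prove that the fixed kernels of Theorem C converge past singularities, nor that the phase field does so when $d\ge3$.

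For elliptic norms we will use the inequality
$$\sigma(\xi)^2-(\nabla\sigma(\nu)\cdot\xi)^2\ge c\,|\xi-(\xi\cdot\nu)\nu|^2\qquad(|\nu|=1).\tag{3}$$
It follows from strong convexity of $\sigma^2$ at the point $t\nu$ with $t=\nabla\sigma(\nu)\cdot\xi/\sigma(\nu)$, where the linear term vanishes.

## 2. The Γ-limit

Let $\Psi(s)=\int_0^s\sqrt{2W}$, and let $\bar\Psi$ be $\Psi$ truncated to $[0,c_W]$. Unlabelled norms are $L^2$ norms.

### Proof of Theorem A

Since $m(k)\ge c|k|^2-C$, bounded energy implies
$$\|u\|^2+\varepsilon\|\nabla u\|^2+\|\nabla\Psi(u)\|_{L^1}\le C.\tag{4}$$
Also $|u-\bar\Psi(u)/c_W|\le C\sqrt{W(u)}$. Compactness follows, with limits $\chi_\Omega\in BV$. Under (4), replacing $m$ by $\sigma^2$ changes the energy by $o(1)$.

If $a$ is Lipschitz and $\eta$ is smooth, the commutator $[a(D),\eta]$ has matrix $(a(k)-a(l))\hat\eta_{k-l}$. It is bounded on $L^2$ by Schur's test. So for a finite smooth partition $\sum\eta_j^2=1$, (4) gives the IMS-type localisation formula
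$$\varepsilon\|a(D)u\|^2=\varepsilon\sum_j\|a(D)(\eta_ju)\|^2+O(\sqrt\varepsilon).\tag{5}$$

*Lower bound.* Choose vectors $p_j$ in the Wulff shape $\{p:p\cdot\xi\le\sigma^{**}(\xi)\ \forall\xi\}$. Apply (5) with $a=\sigma^{**}\le\sigma$, and use $|p_j\cdot\xi|\le\sigma^{**}(\xi)$. With $X=\sum\eta_j^2p_j$ we get
$$\mathcal G_\varepsilon(u)\ge\sum_j\int\eta_j^2\Big(\frac\varepsilon2|p_j\cdot\nabla u|^2+\frac{W(u)}\varepsilon\Big)-o(1)\ge\int X\cdot\nabla\bar\Psi(u)-o(1).$$
If $u_\varepsilon\to\chi_\Omega$, the right side tends to $c_W\int X\cdot D\chi_\Omega$. Such fields $X$ are uniformly dense among continuous fields with values in the Wulff shape. The supremum over $X$ is therefore $c_WP_{\sigma^{**}}(\Omega)$.

*Upper bound.* The $L^1$ relaxation of $P_\sigma$ from smooth sets is $P_{\sigma^{**}}$ [Br]. So it suffices to bound the Γ-limsup by $c_WP_\sigma(\Omega)$ for smooth $\Omega$. Approximating from above, we may assume $\sigma$ smooth.

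Choose a smooth defining function $\varrho$, positive in $\Omega$, with $\sigma(\nabla\varrho)=1$ on $\partial\Omega$. Let $u=q(\varrho/\varepsilon)$, where $q$ is a smooth transition from $0$ to $1$ and $q'$ has compact support.

Given $\theta>0$, take the partition so fine that $\nabla\varrho/|\nabla\varrho|$ is within $\theta$ of a unit vector $\nu_j$ on each $\operatorname{supp}\eta_j$ meeting $\partial\Omega$. The bound $\sigma(\xi)\le\sigma(\nu_j)|\xi|+C|\xi-(\xi\cdot\nu_j)\nu_j|$ gives
$$\|\sigma(D)(\eta_ju)\|\le(1+C\theta)\|\eta_j\sigma(\nabla u)\|+O(1).$$
By (5) and the coarea formula,
$$\limsup\mathcal G_\varepsilon(u)\le(1+C\theta)^2P_\sigma(\Omega)\int_{\mathbb R}\big(\tfrac12q'^2+W(q)\big).$$
Let $\theta\to0$ and minimise over $q$. ∎

### The shearlet energy

Let $d=2$. Let $\psi$ be a real generator such that $F=|\hat\psi|^2\xi_1^{-4}$ satisfies $\int F=1$ and $F\le C\langle\xi_1\rangle^{-4}\langle\xi_2\rangle^{-4}$. The hypotheses of [PS] imply both conditions. Let $\omega_{\pm1}$ be compactly supported Lipschitz weights, positive on $[-1,1]$.

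By Parseval's identity, the periodic shearlet seminorm of [PS] is $|u|_{B,p}^2=\sum m(k)|\hat u_k|^2$. The two cones are exchanged by swapping coordinates, so $m(\xi)=m_1(\xi_1,\xi_2)+m_{-1}(\xi_2,\xi_1)$, where
$$m_\iota(\xi)=\int_0^{\mathfrak a}\!\!\int\omega_\iota(s)^2\,\big|\hat\psi\big(a\xi_1,\sqrt a(\xi_2-s\xi_1)\big)\big|^2a^{-7/2}\,ds\,da.$$

**Corollary.** *The unconstrained energy $\varepsilon|u|_{B,p}^2+\frac1{4\varepsilon}\int u^2(1-u)^2$ Γ-converges to $\frac16P_{\sigma^{**}}$, where*
$$\sigma(\xi)^2=\tfrac12\big(\xi_1^2\,\omega_1(\xi_2/\xi_1)^2+\xi_2^2\,\omega_{-1}(\xi_1/\xi_2)^2\big).\tag{6}$$
*Every norm arises in this way. If $\omega_{\pm1}^2\in C^2$, then (2) holds with $\beta=1/2$.*

Formula (6) differs from the anisotropy stated in the arXiv version of [PS]. It follows from the exact expression below.

*Proof.* By evenness take $\xi_1=\lambda>0$. Put $s=\xi_2/\xi_1$ and $b=\omega_\iota^2$. A change of variables gives
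$$m_\iota(\xi)=\lambda^2\int_0^{\mathfrak a\lambda}\!\!\int b\big(s-\eta/\sqrt{\alpha\lambda}\big)F(\alpha,\eta)\,d\eta\,d\alpha=:\lambda^2\big(\tfrac12b(s)+R(\lambda,s)\big).$$
Since $\int_{\alpha>0}F=1/2$ and $\int|\eta||\alpha|^{-1/2}F<\infty$, we have $|R|\le C\lambda^{-1/2}$. Apply Theorem A with $W=u^2(1-u)^2/8$ and multiply by 2.

If $b\in C_c^2$, then $(1+|s|)|b'(s-z)-b'(s)|\le C|z|$. Differentiating the integral gives
$$\lambda|R_\lambda|+(1+|s|)|R_s|\le C\lambda^{-1/2}.$$
Hence $|\nabla_\xi(\lambda^2R)|\le C|\xi|^{1/2}$, which proves (2).

To realise a given norm $\sigma$, take $\omega_1(s)=\sqrt2\,\sigma(1,s)\cos\vartheta(s)$ and $\omega_{-1}(s)=\sqrt2\,\sigma(s,1)\sin\vartheta(1/s)$. Here $\vartheta$ is smooth, even and nondecreasing in $|s|$. It equals $0$ near $0$ and $\pi/2$ near infinity, and $0<\vartheta(1)<\pi/2$. ∎

## 3. Proof of Theorem B

We use the relative entropy of Fischer, Laux and Simon [FLS], with an anisotropic calibration as in [LSU]. Their pointwise inequalities are unavailable for a nonlocal operator. We instead arrange every error as a quadratic form and compare symbols.

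The energy is semiconvex on $L^2$. For data in $H^1$, the standard theory of gradient flows gives a unique solution $u\in H^1_tL^2_x\cap L^\infty_tH^1_x$, with $\frac d{dt}\mathcal G_\varepsilon=-\varepsilon\|u_t\|^2$. The growth of $W'$ gives $u\in L^2_tH^2_x$. This justifies the computations below.

**Step 1: quadratic forms.** Estimate (4) holds at all times. Since $|s-s'|^2\le C|\Psi(s)-\Psi(s')|$, it implies $\|u(\cdot+y)-u\|^2\le C|y|$. Thus the part of $u$ at dyadic frequency $\lambda$ has squared norm at most $C\min(\lambda^{-1},\varepsilon^{-1}\lambda^{-2})$. Writing $N=\|u\|^2_{H^{1-\beta/2}}$ and summing,
$$\varepsilon N\le C\gamma_\varepsilon,\qquad\gamma_\varepsilon:=\varepsilon^\beta|\log\varepsilon|.$$

For a smooth real symbol $b(x,\xi)$, 2-homogeneous in $\xi$, put $Q[b]=\operatorname{Re}\langle b(x,D)u,u\rangle$. The sharp Gårding inequality [Hö, Thm. 18.1.14] states that
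$$b\ge0\quad\Longrightarrow\quad Q[b]\ge-C\|u\|_{H^{1/2}}^2\ge-CN.\tag{7}$$
For smooth vector fields $Y,Y',B$ we have
$$\int(Y\cdot\nabla u)(Y'\cdot\nabla u)=Q[(Y\cdot\xi)(Y'\cdot\xi)]+O(N),$$
$$2\langle m(D)u,B\cdot\nabla u\rangle=Q[s_B]+O(N),\qquad s_B=\nabla_\xi\sigma^2\cdot\nabla_x(B\cdot\xi)-\sigma^2\operatorname{div}B.\tag{8}$$
For $m=\sigma^2$, both identities are first-order symbolic calculus. The symmetrised contribution of $r$ to (8) has matrix $i\hat B_{k-l}\cdot(r(k)l-r(l)k)$. It is $O(N)$ by (2) and Schur's test.

**Step 2: the calibration.** Let $\Gamma_t=\partial\Omega(t)$. Choose a smooth defining function $\varrho(x,t)$, positive inside, with $\sigma(\nabla\varrho)=1$ on $\Gamma_t$. Let $\zeta$ be smooth with small support, $\zeta(0)=1$ and $0\le\zeta(s)\le(1-s^2)_+$. Set
$$X=\zeta(\varrho)\nabla\sigma(\nabla\varrho),\qquad\kappa=\operatorname{div}X.$$
Let $B$ be a smooth field equal to $-\varrho_t\nabla\sigma(\nabla\varrho)/\sigma(\nabla\varrho)$ near $\Gamma_t$. Then $\varrho_t+B\cdot\nabla\varrho=0$ there. The flow equation says $\varrho_t=\kappa$ on $\Gamma_t$, so $B+\kappa X=0$ on $\Gamma_t$.

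The field $Z=X_t+(B\cdot\nabla)X-(X\cdot\nabla)B$ is tangent to $\Gamma_t$. Indeed, $X\cdot\nabla\varrho=1$ on $\Gamma_t$, and so there
$$Z\cdot\nabla\varrho=(\partial_t+B\cdot\nabla)(X\cdot\nabla\varrho)=0.$$

Consider the symbol $a=\sigma(\xi)^2-(X\cdot\xi)^2$. It vanishes on the conormal bundle of $\Gamma_t$. By (3), on $|\xi|=1$ it dominates a multiple of the squared distance to that bundle. This has two consequences.

First, $(Y\cdot\xi)^2\le Ca$ for every smooth field $Y$ that is tangent to $\Gamma_t$ or vanishes there.

Second, $|\mathcal Va|\le Ca$, where $\mathcal V=\partial_t+B\cdot\nabla_x-\nabla_x(B\cdot\xi)\cdot\nabla_\xi$. Indeed, $\mathcal V$ generates the cotangent lift of the flow of $B$, which transports the conormal bundles. Since $a$ and its differential vanish on them, so do $\mathcal Va$ and its differential.

**Step 3: the relative entropy.** Write
$$g=\sqrt{2W(u)}/\varepsilon,\qquad p=X\cdot\nabla u,\qquad b=B\cdot\nabla u,\qquad v=u_t.$$
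Define
$$\mathcal E=\mathcal G_\varepsilon(u)-\int X\cdot\nabla\Psi(u)=\frac\varepsilon2\big(Q[a]+\|g-p\|^2+O(N)\big).$$
Let $\mathcal F=\mathcal E+C_0\gamma_\varepsilon$ with $C_0$ large. By (7), for each field $Y$ as in Step 2,
$$\varepsilon\big(N+|Q[a]|+|Q[\mathcal Va+a\operatorname{div}B]|+\|g-p\|^2+\|Y\cdot\nabla u\|^2\big)\le C\mathcal F.\tag{9}$$

Differentiation gives
$$\varepsilon^{-1}\mathcal E'=\int(-v^2+\kappa gv-gX_t\cdot\nabla u).$$
We add two identities to this. Testing the equation with $b$ and using (8) gives
$$0=-\int vb-\tfrac12Q[s_B]+\tfrac12\int g^2\operatorname{div}B+O(N).$$
The field $Z-X_t+X\operatorname{div}B-\kappa B$ has components $\partial_j(X^iB^j-B^iX^j)$, so it is divergence-free. Pairing it with $\nabla\Psi(u)=\varepsilon g\nabla u$ gives
$$0=\int\big(-g(Z-X_t)\cdot\nabla u-gp\operatorname{div}B+\kappa gb\big).$$
Since $\mathcal V(X\cdot\xi)=Z\cdot\xi$, the sum is
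$$\begin{aligned}\varepsilon^{-1}\mathcal E'={}&-\int(v+b)(v-\kappa g)-\int(g-p)Z\cdot\nabla u+\tfrac12\int(g-p)^2\operatorname{div}B\\&+\tfrac12Q[\mathcal Va+a\operatorname{div}B]+O(N).\end{aligned}$$
The first term is at most $-\frac12\|v+b\|^2+\frac12\|b+\kappa g\|^2$. Moreover $b+\kappa g=(B+\kappa X)\cdot\nabla u+\kappa(g-p)$. Hence (9) yields
$$\mathcal F'+\tfrac\varepsilon2\|v+b\|^2\le C\mathcal F.$$

**Step 4: conclusion.** Put $f=c_W\chi_{\Omega(t)}-\bar\Psi(u)$ and $\mathcal D=\int\varrho f=\int|\varrho||f|$. The field $B$ transports $\Omega(t)$, and $|\varrho_t+\operatorname{div}(\varrho B)|\le C|\varrho|$. Using (9) with $Y=\varrho X$,
$$\mathcal D'\le C\mathcal D+\varepsilon\|\varrho g\|\|v+b\|\le C(\mathcal D+\mathcal F)+\tfrac\varepsilon2\|v+b\|^2.$$
Gronwall's lemma bounds $\mathcal F+\mathcal D$ by a multiple of its initial value.

Semiconvexity gives $W(s)\le W(u)+C|u-1|^2$ for $1\le s\le u$, and similarly below $0$. Hence $|\Psi-\bar\Psi|\le CW$. Since $\int_\Omega\kappa=-P_\sigma(\Omega)$, it follows that
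$$\big|\mathcal E-(\mathcal G_\varepsilon(u)-c_WP_\sigma(\Omega))\big|\le C(\|f\|_{L^1}+\varepsilon).$$
In particular $(\mathcal F+\mathcal D)(0)\le C(\Delta_\varepsilon(0)+\gamma_\varepsilon)$. Splitting the torus at $|\varrho|=\sqrt{\mathcal D}$ gives $\|f\|_{L^1}\le C\sqrt{\mathcal D}$. Also $\|u-\bar\Psi(u)/c_W\|_{L^1}\le C\sqrt\varepsilon$. The estimate follows.

Now let $d=2$. Each embedded boundary curve stays smooth, becomes convex and shrinks to a point [CZ, Chs. 3 and 6]. Distinct curves stay apart by comparison.

At the first extinction time $t_1$, let $\Omega'(t)$ be the flow with the disappearing curves removed. It is smooth across $t_1$. On $[t_1-\eta,t_1]$ it differs from $\Omega(t)$ in volume and perimeter by an amount that tends to $0$ with $\eta$. Apply the estimate to $\Omega'$ from time $t_1-\eta$; its constant is independent of $\eta$. Let $\varepsilon\to0$, then $\eta\to0$, and repeat at the finitely many remaining extinction times. When no curve remains, take $X=B=0$ and $\varrho=-1$. ∎

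## 4. Three lemmas on kernels

**Lemma 1.** *Let $F$ be continuous on $\mathbb R^n$ and smooth off $0$, with all derivatives rapidly decreasing at infinity. Suppose $|\partial^\gamma(F-F(0))|\le C_\gamma|\xi|^{2-|\gamma|}$ for $|\xi|\le1$. Then $|\partial^\gamma\check F(x)|\le C'_\gamma\langle x\rangle^{-n-2-|\gamma|}$.*

*Proof.* Subtract $F(0)e^{-|\xi|^2}$ and decompose dyadically. The piece at frequency $\lambda\le1$ contributes at most $C_L\lambda^{n+2+|\gamma|}(1+\lambda|x|)^{-L}$ for every $L$. The rest is a Schwartz function. Sum over $\lambda$. ∎

**Lemma 2.** *Let $\sigma$ be an elliptic norm and $\hat K^\sigma=e^{-\sigma^2}$. Then $K^\sigma$ satisfies (K1)–(K3) and has positive integral over every affine hyperplane. Moreover*
$$\int_{\nu^\perp}K^\sigma=\frac1{2\sqrt\pi\,\sigma(\nu)},\qquad A_{K^\sigma}(\nu)=\sigma(\nu)D^2\sigma(\nu).$$

*Proof.* Lemma 1 gives (K1). The function $s\mapsto\int_{\{x\cdot\nu=s\}}K^\sigma$ has Fourier transform $e^{-\sigma(\nu)^2t^2}$, so it is a Gaussian. This gives (K2) and the first formula.

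For $\eta\in\nu^\perp$ we have
$$I(\eta):=\int_{\nu^\perp}K^\sigma e^{-i\eta\cdot y}=\frac1{2\pi}\int_{\mathbb R}e^{-\sigma(\eta+s\nu)^2}ds.$$
Write $\sigma(\eta+s\nu)^2=(\nabla\sigma(\nu)\cdot\eta+s\sigma(\nu))^2+q$. By (3) and the boundedness of $D^2(\sigma^2)$, we have $c|\eta|^2\le q\le C|\eta|^2$. Hence $0<I(\eta)\le e^{-c|\eta|^2}I(0)$, which gives (K3).

For $s\ne0$, we have $q=\sigma(\nu)D^2\sigma(\nu)[\eta,\eta]+o(|\eta|^2)$. Dominated convergence now identifies $A_{K^\sigma}=-D^2I(0)/(2I(0))$. ∎

**Lemma 3.** *Let $K$ be even, with $|K|+\langle x\rangle|\nabla K|\le C\langle x\rangle^{-d-\gamma}$ and $1<\gamma<2$. Suppose $E$ coincides, in a ball of fixed radius about $(x,z)\in\mathbb R^{d-1}\times\mathbb R$, with the subgraph of a function $f$ bounded in $C^2(\mathbb R^{d-1})$. Put $p=\nabla f(x)$ and $\zeta=(z-f(x))/\delta$. Then*
$$K_\delta*(\chi_E-\tfrac12)(x,z)=\int K(y,p\cdot y)\frac{f(x+\delta y)-z}\delta\,dy+O(\zeta^2+\delta^\gamma).$$
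*If $p=0$ and $f$ is bounded in $C^3$, this equals*
$$-\zeta\int K(y,0)\,dy+\frac\delta2\int K(y,0)D^2f(x)[y,y]\,dy+O(\zeta^2+\delta^\gamma).$$

*Proof.* Replacing $E$ by the subgraph costs $O(\delta^\gamma)$. With $\Phi(y,s)=\int_0^sK(y,t)dt$, the convolution becomes $\int\Phi(y,p\cdot y+e(y)-\zeta)dy$. Here $e(y)=(f(x+\delta y)-f(x))/\delta-p\cdot y$, so $|e|\le C\min(\delta|y|^2,|y|)$.

Expand $\Phi$ at $s=p\cdot y$. By evenness, $\Phi(y,p\cdot y)$ and $(p\cdot y)K(y,p\cdot y)$ integrate to zero. The remainder is at most
$$C\int\langle y\rangle^{-d-1-\gamma}(e^2+\zeta^2)\,dy\le C(\delta^\gamma+\zeta^2).$$
For the second formula, use $|e-\frac\delta2D^2f[y,y]|\le C\min(\delta^2|y|^3,\delta|y|^2)$. ∎

## 5. Proof of Theorem C

The last assertion is Lemma 2. For the rest we follow the principle, due to Strang [St], that consistency and linearised stability give convergence to smooth solutions. We implement it by a discrete Schauder estimate. Fix $\beta\in(\alpha,1)$, and put $\delta=\sqrt h$, $t_n=nh$ and $\Gamma_t=\partial\Omega(t)$.

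**Step 1: the linearised scheme.** In any orthonormal frame, for $q\in\mathbb R^{d-1}$ with $|q|\le1$, set
$$k_q(y)=\frac{K(y,q\cdot y)}{\int K(y',q\cdot y')dy'},\qquad S_qf(x)=\int k_q(y)f(x+\delta y)\,dy.$$
We claim that, uniformly in $q$, the frame and $l\ge1$,
$$|k_q^{*l}(y)|+\sqrt l\,|\nabla k_q^{*l}(y)|\le Cl^{-(d-1)/2}\langle y/\sqrt l\rangle^{-d-1}.\tag{10}$$

By (K1) and evenness, $|\partial^\gamma(\hat k_q-1)|\le C_\gamma|\eta|^{2-|\gamma|}$, and all derivatives of $\hat k_q$ decrease rapidly at infinity. By (K3) and compactness, $|\hat k_q(\eta)|\le(1+c|\eta|^2)^{-1}$. For $F_l(\eta)=\hat k_q(\eta/\sqrt l)^l$ and $1\le|\gamma|\le l$, the product rule gives
$$|\partial^\gamma F_l|\le C_\gamma\sum_{i=1}^{|\gamma|}|\eta|^{2i-|\gamma|}(1+c|\eta|^2/l)^{-(l-i)}.$$
This gives each bound required in Lemma 1 uniformly for large $l$. The finitely many other $l$ are immediate. Thus (10) holds.

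**Step 2: the induction.** We prove by induction that $E_n$ is bounded by a normal graph with
$$\|w_n\|_{C^{2,\alpha}}\le M,\qquad\|w_n\|_\infty\le\delta^{\alpha/2}.\tag{11}$$
Assume this for $n\le N$. Constants $C$ below are independent of $M\ge1$ and $N$, and $\delta$ is small depending on $M$. By interpolation, $\|w_n\|_{C^2}=o(1)$.

A *chart* is a coordinate system centred at a point of some $\Gamma_{t_*}$, with $e_d$ the outer normal. Fix $R>0$ small. For $|t_n-t_*|\le R^2$, the set $E_n$ is, in $B_{5R}\times(-5R,5R)$, the subgraph of a function of size at most $R$ and slope at most $1$. Multiply this function by a fixed cutoff equal to $1$ on $B_{4R}$, and call the result $f_n$. Then
$$\|f_n\|_{C^2(\mathbb R^{d-1})}\le C,\qquad[D^2f_n]_\alpha\le CM.$$
Conversely, $\|w_n\|_{C^{2,\alpha}}\le C(1+\sup_{\rm charts}[D^2f_n]_{\alpha;B_{R/2}})$. These bounds are linear because the two Hessians are affine functions of each other, with uniformly Lipschitz coefficients.

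**Step 3: one step.** Let $n\le N$ and $U=K_\delta*(\chi_{E_n}-\frac12)$. Consider a point at signed distance $s\delta$ from $\partial E_n$, with $s>0$ outside. For large $|s|$, integrability of $K$ shows that $U$ has the sign of $-s$. For bounded $s$, blowing up to a half-space gives, uniformly,
$$U=-\int_0^s\!\int_{\{x\cdot\nu=t\}}K\,dt+o(1),\qquad\delta\nabla U=-\nu\int_{\{x\cdot\nu=s\}}K+o(1).$$
By (K2), $\partial E_{n+1}$ is a graph at distance $o(\delta)$ from $\partial E_n$. The implicit function theorem gives $|D^jf_{n+1}|\le C_j\delta^{1-j}$ for $j\ge1$.

Apply Lemma 3 at $z=f_{n+1}(x)$ with $\gamma=1+\beta$. Since $\zeta=o(1)$, it first gives $\zeta=O(\delta)$. This holds in all charts, so $\|f_{n+1}-f_n\|_\infty\le Ch$. The lemma then gives $f_{n+1}(x)=S_pf_n(x)+O(h\delta^\beta)$ with $p=\nabla f_n(x)$.

The kernel $k_p-k_q$ is even, has integral zero, and has absolute second moment $O(|p-q|)$. Therefore, for every $|q|\le1$,
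$$|f_{n+1}-S_qf_n|\le Ch\big(|\nabla f_n-q|+\delta^\beta\big)\quad\text{on }B_{3R}.\tag{12}$$

Take $x_0\in B_{2R}$ and $q=\nabla f_n(x_0)$. On the unit ball, the function $\delta^{-1}(f_{n+1}-S_qf_n)(x_0+\delta\,\cdot)$ is $O(\delta^{1+\beta})$ and is bounded in every $C^j$. By interpolation, its $C^3$ norm is $O(\delta^{1+\alpha})$. Also $|D^3S_qf_n|\le CM\delta^{\alpha-1}$ and $\|S_qf_n-f_n\|_{C^2}\le CM\delta^\alpha$. Hence, on $B_{2R}$,
$$|D^3f_{n+1}|\le CM\delta^{\alpha-1},\qquad\|f_{n+1}-f_n\|_{C^2}\le CM\delta^\alpha.\tag{13}$$
In particular $w_{N+1}$ exists and $\|w_{N+1}\|_{C^2}=o(1)$.

**Step 4: the uniform error.** Let $\mu=\|w_{n+1}\|_\infty$. Suppose $w_{n+1}=\mu$ at some point; the case $-\mu$ is symmetric. Use the chart at that point and time, and let $\gamma(\cdot,t)$ be the graph function of $\Gamma_t$.

The surface $\partial E_{n+1}$ touches a parallel surface of $\Gamma_{t_{n+1}}$ from inside. So at the origin,
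$$f_{n+1}=\mu,\qquad\nabla f_{n+1}=0,\qquad D^2f_{n+1}\le D^2\gamma+C\mu I.$$
By (12) with $q=0$, Taylor's formula and (13),
$$\mu=f_n(0)+hA_K(e_d):D^2f_{n+1}(0)+O(Mh\delta^\alpha).$$
Now $A_K\ge0$, and $\gamma_t=A_K(e_d):D^2\gamma$ at $(0,t_{n+1})$. Thus
$$\mu\le f_n(0)-\gamma(0,t_n)+Ch\mu+CMh\delta^\alpha.$$
Along the vertical axis, the signed distance to $\Gamma_{t_n}$ has derivative $1+O(h)$. So $|f_n(0)-\gamma(0,t_n)|\le(1+Ch)\|w_n\|_\infty$. The discrete Gronwall lemma gives
$$\|w_{N+1}\|_\infty\le CM\delta^\alpha\le\delta^{\alpha/2}.\tag{14}$$

**Step 5: the Schauder estimate.** Fix a chart at time $t_{N+1}$, a point $x_0\in B_R$, and $q=\nabla f_{N+1}(x_0)$. Let $1\le l\le N+1$ with $\ell:=\delta\sqrt l\le R$.

For $N+1-l\le n\le N$ we have $\|f_n-f_{N+1}\|_\infty\le C\ell^2$. Interpolation with the $C^2$ bound gives $|\nabla f_n(x)-q|\le C(|x-x_0|+\ell)$. By (12),
$$|f_{n+1}-S_qf_n|(x)\le Ch(|x-x_0|+\ell^\alpha).$$
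This also holds outside $B_{3R}$, where the left side is $O(h)$. Summing by Duhamel's formula and using (10),
$$|f_{N+1}-S_q^lf_{N+1-l}|(x)\le C\ell^2(|x-x_0|+\ell^\alpha).\tag{15}$$
By (10) again, $|D^3S_q^lf_{N+1-l}|\le CM\ell^{\alpha-1}$. If $l=N+1$, this derivative is at most $C$, because $f_0$ is smooth.

Fix a large $L$. We claim that for each $r\le R$, some quadratic polynomial approximates $f_{N+1}$ on $B_r(x_0)$ with error at most
$$(CML^{\alpha-1}+C_L)\,r^{2+\alpha}.$$
If $Lr\le\delta$, this follows from (13). If $Lr\ge R/2$, it follows from boundedness. Otherwise use (15) with $l=\min(\lceil(Lr/\delta)^2\rceil,N+1)$, and take the Taylor polynomial of $S_q^lf_{N+1-l}$.

Campanato's characterisation of $C^{2,\alpha}$ by polynomial approximation now gives $\|w_{N+1}\|_{C^{2,\alpha}}\le CML^{\alpha-1}+C_L'$. Choose $L$ with $CL^{\alpha-1}\le1/2$, then $M\ge2C_L'$, then $\delta$ small. This closes the induction (11), and (14) is the stated rate. ∎

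## 6. Proof of Theorem D

Past singularities the sets $E_n$ may be arbitrarily irregular. Through the negative part of the kernel, holes in $E_n$ can push the front outward.

To control this, we split the anisotropy into $N$ weak pieces acting at separated scales. Each piece has positive hyperplane integrals, so the net effect of a hole is inward. The surface tension produced at finer scales averages out the remaining oscillation. We build this averaging into a barrier that depends on the holes of the discrete solution. The method is related to Evans's perturbed test functions and to the geometric barriers of Barles and Souganidis [BS].

Until Section 6.5, $\sigma$ is an elliptic norm.

### 6.1 The kernel

Let $\rho=\langle\cdot\rangle^{-d-3/2}$. For an elliptic norm $\phi$, put $J=K^\phi+\rho$. By Lemma 2, for a constant $c_d>0$,
$$\tfrac12\int_{\nu^\perp}y\otimes y\,J=D^2\sigma'(\nu),\qquad\sigma'=\frac{\phi}{2\sqrt\pi}+c_d|\cdot|.$$
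Multiplying $\sigma$ by a large constant only rescales time. We may therefore choose $\phi$ so that $\sigma=|\cdot|+\sigma'$.

An integer $N$, depending only on $\sigma$, will be fixed below. Set
$$\theta=1/N,\qquad\sigma_j=|\cdot|+j\theta\sigma',\qquad\epsilon_0=\delta=\sqrt h,\qquad\epsilon_j=\epsilon_{j-1}^{1/4}\ \ (1\le j\le N),\qquad\epsilon_{N+1}=1.$$
With $\hat G=e^{-|\xi|^2}$, let $K^h$ be the multiple with integral one of
$$G_\delta+\frac{\delta\theta}{2\sqrt\pi}\sum_{j=1}^N\frac{J_{\epsilon_j}}{\epsilon_j}.$$

Write $E(t)=E_{\lfloor t/h\rfloor}$ and $F_j=\theta\epsilon_j^{-1}J_{\epsilon_j}*(\chi_{E(t)}-\frac12)$. Then $|F_j|\le C\epsilon_j^{-1}$ and $|\nabla F_j|\le C\epsilon_j^{-2}$. Both the solutions of (1) and their complements satisfy
$$E_{n+1}\subset\Big\{2\sqrt\pi\,G_\delta*(\chi_{E_n}-\tfrac12)+\delta\sum_jF_j(\cdot,nh)\ge0\Big\}.\tag{16}$$

**Proposition 4 (avoidance).** *Let $\Omega(t)$ be a smooth family of open sets with compact boundaries on a compact time interval $I$, with $V>-H_\sigma$. Suppose $(E_n)$ satisfies (16) and $E_{n_0}\subset\Omega(n_0h)$, where $n_0h\in I$. Then $E_n$ lies within distance $o(1)$ of $\Omega(nh)$ for all later $nh\in I$. The error is uniform in $n_0$ and in the sequence $(E_n)$.*

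In the proof, $c$ and $C$ depend only on $\sigma$. In particular they do not depend on $N$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $h\to0$ and may also depend on $N$ and $\Omega$.

### 6.2 The corrector

Let $A(\nu)=D^2(|\cdot|+s\sigma')(\nu)$, with $s\in[0,1]$. This matrix annihilates $\nu$ and is uniformly positive on $\nu^\perp$. So $P_\tau=\exp(\tau A(\nu):D^2)$ acts on each hyperplane orthogonal to $\nu$ as convolution with a Gaussian $g_\tau$.

**Lemma 5.** *There are $\tau_0,c_1>0$ and a smooth function $U(\nu;z,\tau)$, $0\le\tau\le\tau_0$, such that*
$$U|_{\tau=0}=-J+c_1\rho,\qquad(\partial_\tau-A(\nu):D_z^2)U=c_1\rho,\qquad U|_{\tau=\tau_0}\le0.$$
*The function $U$ and each of its derivatives are bounded by a multiple of $\rho(z)$. All constants are uniform in $s$ and $\nu$.*

*Proof.* We first find $\tau_0$ with $P_{\tau_0}J\ge c\rho$. By (K1), $J\ge\rho/2$ outside some ball $B_{R_0}$. On hyperplanes that miss this ball, $P_\tau J\ge c(\tau)\rho$ for every $\tau$.

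On the other hyperplanes, let $y$ be the tangential coordinate. By Lemma 2 there is $R_1\ge R_0$ with $\int_{|y|<R_1}J\,dy\ge c$ on all of them. Split $J=J'+J''$ at $|y|=R_1$, so that $J''\ge0$ is the outer part.

For $|y'|\le R_1$ we have $g_\tau(y-y')/g_\tau(y)=\exp O((1+|y|)/\tau)$. So for a small $c'>0$ and large $\tau$, we get $P_\tau J'\ge cg_\tau(y)>0$ when $|y|\le c'\tau$. When $|y|\ge c'\tau$, we have $|P_\tau J'|\le Ce^{-c|y|}$. In that range $P_\tau J''\ge c\rho$, by integrating over the ball of radius $\sqrt\tau$ about $y$. These last constants do not depend on $\tau$, so a large $\tau_0$ works.

Now set
$$U=-P_\tau J+c_1\Big(P_\tau\rho+\int_0^\tau P_{\tau'}\rho\,d\tau'\Big)$$
with $c_1$ small. For the bounds, write $P_\tau f(z)=\mathbb E f(z+\sqrt{2\tau}A(\nu)^{1/2}\mathsf g)$, with $\mathsf g$ a standard Gaussian vector. The matrix $A(\nu)^{1/2}$ is smooth in $\nu$ because the rank is constant. ∎

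### 6.3 Proof of Proposition 4

Call a family of open sets *$r$-regular* if its signed distance $b$, positive outside, has the following properties on a tube of width comparable to $r$. It is smooth in $x$, continuous and piecewise $C^1$ in $t$, and
$$|\nabla^kb|=O(r^{1-k}),\qquad|\partial_t\nabla^kb|=O(r^{-1-k})\qquad(k\ge0).$$

**Step 1: nested barriers.** For $t\ge t_*:=n_0h$ we construct $\epsilon_{j+1}$-regular families $\Omega_j$, starting from $\Omega_N=\Omega$.

Suppose $\Omega_j$ is given, with $j\ge1$. Write $\epsilon=\epsilon_j$ and $r=\epsilon_{j+1}$. Let $b$ be its signed distance and $\pi$ the projection onto its boundary. Let $Y(t)=\Omega_j(t)\setminus E(t)$ be the set of holes, with $Y(t)=\emptyset$ for $t<t_*$. Take $U$ from Lemma 5 with $A=D^2\sigma_{j-1}$, and define
$$w(x,t)=\theta\int_0^{\tau_0}\!\!\int U(\nabla b(x,t);z,\tau)\,\chi_{Y(t-\epsilon^2\tau)}(x-\epsilon z)\,dz\,d\tau,$$
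$$S(\cdot,t)=\rho_\epsilon*\chi_{Y(t)}+\int_0^{\tau_0}\rho_\epsilon*\chi_{Y(t-\epsilon^2\tau)}\,d\tau.$$
We have $0\le S\le C$. The values of $S$ at points within distance $C\epsilon$ of each other are comparable.

Derivatives that fall on $\nabla b$ gain a factor $O(\epsilon/r)=o(1)$. So for small $h$, Lemma 5 gives
$$|w|+\epsilon|\nabla w|+\epsilon^2|D^2w|\le C\theta S,\qquad\epsilon^2|w_t|\le C\theta,\tag{17}$$
$$\epsilon^2\big(w_t-A(\nabla b):D^2w\big)\ge\theta\big(-J_\epsilon*\chi_{Y(t)}+(c_1-o(1))S\big).\tag{18}$$
In (18) we dropped the boundary term at $\tau=\tau_0$, which is nonnegative.

Put $\varphi=b-\epsilon w$. Let $\Omega_{j-1}$ be $\{\varphi<0\}$ inside the tube and $\Omega_j$ outside it. For large $N$, (17) gives $|\nabla\varphi-\nabla b|\le1/2$. The bounds on the higher derivatives of $U$ and the implicit function theorem show that $\Omega_{j-1}$ is $\epsilon$-regular.

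The set $\Omega_{j-1}$ lies within $C\epsilon$ of $\Omega_j$, and equals it at $t=t_*$. None of this uses any regularity of $E(t)$.

**Step 2: the barrier inequality passes to the next scale.** On $\partial\Omega_j(t)$ define
$$\mathcal R_j=V+H_{\sigma_j}-\sum_{i>j}F_i.$$
We claim that, at almost every time at which $E(t)$ lies within distance $\delta$ of $\Omega_0(t)$,
$$\mathcal R_{j-1}(x)\ge\mathcal R_j(\pi x)-o(1)\qquad\text{for }x\in\partial\Omega_{j-1}(t).\tag{19}$$

On $\partial\Omega_{j-1}$ we have
$$V+H_{\sigma_{j-1}}=-\varphi_t/|\nabla\varphi|+D^2\sigma_{j-1}(\nabla\varphi):D^2\varphi.$$
By (17), replacing $\nabla\varphi$ by $\nabla b$ costs at most $(C\theta+o(1))\theta S/\epsilon$. Also $|x-\pi x|\le C\theta\epsilon S$. The functions $-b_t+A(\nabla b):D^2b$ and $F_i$ for $i>j$ have Lipschitz constants $O(r^{-2})$. Evaluating them at $\pi x$ instead of $x$ therefore costs $o(1)S/\epsilon$. With (18), we obtain
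$$\mathcal R_{j-1}(x)+F_j(x)\ge(\mathcal R_j-\theta H_{\sigma'})(\pi x)+\frac\theta\epsilon\big(-J_\epsilon*\chi_Y+(c_1-C\theta-o(1))S\big)(x).\tag{20}$$

To estimate $F_j$, write $\chi_E=\chi_{\Omega_j}-\chi_Y+\chi_{E\setminus\Omega_j}$. Apply Lemma 3 at $\pi x$, after rescaling by $r$, with $\gamma=3/2$. Then use the Lipschitz bound $C/\epsilon$ to move to $x$:
$$J_\epsilon*(\chi_{\Omega_j}-\tfrac12)(x)\le-\epsilon H_{\sigma'}(\pi x)+O((\epsilon/r)^{3/2})+C\theta S(x).\tag{21}$$
Our choice of scales gives $(\epsilon/r)^{3/2}=o(\epsilon)$.

By assumption, $E$ lies within $O(\epsilon_{j-1})$ of $\Omega_{j-1}$. So by (17), each $y\in E\setminus\Omega_j$ satisfies $0\le b(y)\le C\theta\epsilon S(\pi y)+O(\epsilon_{j-1})$. Therefore
$$J_\epsilon*\chi_{E\setminus\Omega_j}(x)\le C\int_{\partial\Omega_j}\rho_\epsilon(x-y)\big(\theta\epsilon S(y)+O(\epsilon_{j-1})\big)\,d\mathcal H^{d-1}(y).$$
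For every $x'\in\mathbb R^d$ we have $\epsilon\int_{\partial\Omega_j}\rho_\epsilon(x'-y)\,d\mathcal H^{d-1}(y)\le C$, by comparison with the volume integral over the tube of width $\epsilon$. Combined with $\rho(z)\rho(z')\le C\rho(z+z')(\rho(z)+\rho(z'))$, this gives
$$\epsilon\int_{\partial\Omega_j}\rho_\epsilon(x-y)\rho_\epsilon(y-x')\,d\mathcal H^{d-1}(y)\le C\rho_\epsilon(x-x').$$
Now $S$ is the convolution of $\rho_\epsilon$ with a nonnegative function, and $\epsilon_{j-1}=\epsilon^4$. Hence
$$J_\epsilon*\chi_{E\setminus\Omega_j}(x)\le C\theta S(x)+o(\epsilon).\tag{22}$$

Insert (21) and (22) into (20). The terms $J_\epsilon*\chi_Y$ cancel, as do the terms $H_{\sigma'}$. This leaves
$$\mathcal R_{j-1}(x)\ge\mathcal R_j(\pi x)+\frac{\theta S}\epsilon\big(c_1-C\theta-o(1)\big)-o(1).$$
Fix $N$ so large that $C\theta<c_1/2$. This proves (19).

**Step 3: the finest scale.** We show by induction that $E_n\subset\Omega_0(nh)$. This holds for $n=n_0$. Assume it for $n$.

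Put $r=\epsilon_1$, and let $b$ now be the signed distance of $\Omega_0$. This family moves with speed $O(1/r)$, and $h/r=o(\delta)$. So the hypothesis of Step 2 holds on $[nh,(n+1)h)$. By assumption $\mathcal R_N\ge2\eta$ for some $\eta>0$. Hence, for almost every time in this interval,
$$V\ge-H+F+\eta\quad\text{on }\partial\Omega_0,\qquad F:=\sum_jF_j(\cdot,nh),\tag{23}$$
where $H$ is the Euclidean mean curvature.

Suppose $x\in E_{n+1}\setminus\Omega_0((n+1)h)$, and put $s=b(x,nh)$. Then $s\ge-O(h/r)$. Because $G\ge0$, (16) gives
$$0\le2\sqrt\pi\,G_\delta*(\chi_{\Omega_0(nh)}-\tfrac12)(x)+\delta F(x).$$
Since $\delta F=o(1)$ and $\delta/r=o(1)$, blowing up to a half-space shows that $s=o(\delta)$. Lemma 3 then gives
$$0\le-s/\delta-\delta H(\pi x)+\delta F(x)+O\big(s^2/\delta^2+(\delta/r)^{3/2}\big).$$
It follows first that $|s|=O(h/r)$, and then that $s\le h(F(x)-H(\pi x)+o(1))$.

During the step, $x$ stays within $O(h/r)$ of $\partial\Omega_0$. Over such distances $b_t$, $\Delta b$ and $F$ vary by $O(h/r^3)=o(1)$. The same bound holds for the variation of $\Delta b$ in time. Integrating (23) gives
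$$b(x,(n+1)h)\le s-h\big(F(x)-H(\pi x)+\eta-o(1)\big)<0.$$
This contradicts the choice of $x$ and completes the induction. Since $\Omega_0$ lies within $O(\epsilon_N)$ of $\Omega$, the proposition follows. ∎

### 6.4 Convergence for elliptic norms

Let the sequences $(E_n^h)$ satisfy (16). Let $Z\subset\mathbb R^d\times[0,\infty)$ be the closed set of limit points of pairs $(x_h,t_h)$ with $x_h\in E^h(t_h)$, as $h\to0$. Proposition 4, applied to complements of compact domains, gives:

(∗) A smooth family of compact domains $Q(t)$ with $V<-H_\sigma$ that is disjoint from $Z$ at its initial time has interior disjoint from $Z$ at all later times before its final time.

We show that $\chi_Z$ is a viscosity subsolution of $u_t=|\nabla u|D^2\sigma(\nabla u):D^2u$. Let $\chi_Z-\varphi$ have a local maximum at $(x_0,t_0)$ with $t_0>0$. Only the case $(x_0,t_0)\in Z$ needs an argument. We may assume that $\varphi(x_0,t_0)=0$ and that $\varphi>0$ at all other nearby points of $Z$. By the standard reduction [BG, Gi], two cases suffice.

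*Case $\nabla\varphi\ne0$.* If the subsolution inequality fails, the sets $\{\varphi\le0\}$ satisfy $V<-H_\sigma$ near $(x_0,t_0)$. Choose a small smooth compact domain $Q(t_0)\subset\{\varphi(\cdot,t_0)\le0\}$ that agrees with this set near $x_0$. Move its boundary with $\{\varphi=0\}$ near $x_0$, and inward at high speed elsewhere, interpolating with a cutoff. Then $V<-H_\sigma$ for $t$ near $t_0$.

Slightly before $t_0$, the domain $Q(t)$ misses $Z$. A small translation preserves this at one such time and puts $x_0$ in the interior at time $t_0$. This contradicts (∗).

*Case $\nabla\varphi=0$ and $D^2\varphi=0$.* Suppose $\varphi_t>0$. For any $L$ and small $\tau$, the ball of radius $L\sqrt\tau$ about $x_0$ misses $Z$ at time $t_0-\tau$. For large $L$, a shrinking ball contradicts (∗).

Now assume $E_0^h\subset\{u_0\ge0\}$. Small shrinking balls show that the time-zero slice of $Z$ lies in $\{u_0\ge0\}$. A large stationary ball shows that $Z$ is bounded in space.

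For continuous nondecreasing $\vartheta$, the function $\vartheta(u)$ is a solution, and the comparison principle holds [Gi]. Take $\vartheta=1$ on $[0,\infty)$ and $\vartheta=0$ on $(-\infty,-\eta]$. Then $\chi_Z\le\vartheta(u)$. Letting $\eta\to0$ gives $Z\subset\{u\ge0\}$. The same argument for the complements and $-u$ gives the other assertion. Note that the initial sets were allowed to depend on $h$.

### 6.5 Arbitrary norms

Let $\sigma^k\to\sigma$ be elliptic norms. By Chambolle, Morini, Novaga and Ponsiglione [CMNP], the level-set solutions for $\sigma^k$ with a fixed datum converge locally uniformly to the level-set solution for $\sigma$.

Fix a countable uniformly dense family $(v_i)$ of admissible data. Let $v_i^k$ be the corresponding solutions for $\sigma^k$. By Section 6.4, there are $h_k\downarrow0$ such that the scheme for $\sigma^k$ has the following properties whenever $h\le h_k$ and $i,t,|x|\le k$:

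* If $E_0\subset\{v_i\ge0\}$ and $v_i^k(x,t)\le-1/k$, then $x\notin E(t)$.
* If $E_0\supset\{v_i>0\}$ and $v_i^k(x,t)\ge1/k$, then $x\in E(t)$.

For $h_{k+1}<h\le h_k$, use the kernel for $\sigma^k$. Given $u_0$ and a small $\eta>0$, choose $u_0-\eta\le v_{i'}\le u_0\le v_i\le u_0+\eta$. By comparison and the convergence of the solutions, $\chi_{E(t)}$ tends to $0$ locally uniformly in $\{u<-\eta\}$ and to $1$ locally uniformly in $\{u>\eta\}$. Let $\eta\to0$. ∎
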